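\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Wild Admissibility over Function Fields of $p$-adic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Schacher's admissibility problem over function fields of $p$-adic curves for groups of order divisible by $p$. For odd $p$ we determine all abelian groups which are admissible over $\Q_p(t)$. For every $p$-adic field $k$ we determine the elementary abelian $p$-groups which are admissible over $k(t)$. In contrast with the tame case, the rank of an admissible abelian $p$-group is unbounded, and admissibility is not determined by the Sylow subgroups.
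\end{abstract}

\section{Introduction}

A finite group $G$ is called \textit{admissible} over a field $F$ if some central division algebra over $F$ has a maximal subfield which is Galois over $F$ with group $G$. A classical theorem of Schacher \cite{Sch} states that the Sylow subgroups of a $\Q$-admissible group are metacyclic. He conjectured the converse, and Sonn \cite{So} proved it for solvable groups.

For function fields of curves over complete discretely valued fields the problem can be attacked by patching. Suppose that the residue field is algebraically closed. Harbater, Hartmann and Krashen \cite{HHK} proved that a group of order prime to the residue characteristic is admissible if and only if its Sylow subgroups are abelian of rank at most 2; see also Neftin and Paran \cite{NP}. In equal characteristic, Davidov \cite{D} extended the classification to groups of arbitrary order. Over function fields of $p$-adic curves, Reddy and Suresh \cite{RS} showed that the Sylow subgroups of an admissible group of order prime to $p$ are built from four cyclic groups. Given enough roots of unity, they also realized such groups with abelian Sylow subgroups of rank at most 4.

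Here we treat function fields of $p$-adic curves and groups of order divisible by $p$. Let $k$ be a $p$-adic field, i.e. a finite extension of $\Q_p$. We attach to a finite group $G$ two powers of $p$:
\begin{eqnarray*}
m(G)&=&\max\{|H| : H\subset G \textrm{ is a metacyclic $p$-group}\},\\
c_k(G)&=&\max\{|H|_p : H\subset G \textrm{ is a Galois group over } k\},
\end{eqnarray*}
where $|H|_p$ is the $p$-part of the order. Our main results are the following.

\begin{theorem}\label{main}
Let $P$ be a Sylow $p$-subgroup of $G$.

(i) Upper bound (Theorem \ref{bound}): if $G$ is admissible over $k(t)$, then
\begin{equation}\label{ineq}
|P|\leq m(G)\cdot\max\{m(G),c_k(G)\}.
\end{equation}

(ii) Existence (Theorem \ref{exist}): suppose that the Sylow $\ell$-subgroups of $G$ are abelian of rank at most $4$ for $\ell\neq p$. Suppose also that $P=M\times B$, where $M$ is abelian of rank at most $2$ and $B$ is any $p$-group with $|B|\leq |M|$. Then $G$ is admissible over the function field of every curve over $k$.

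(iii) Classification (Theorem \ref{class}): suppose that all Sylow subgroups of $G$ are abelian, and that either $c_k(G)\leq m(G)$ or $P$ has exponent $p$. Then $G$ is admissible over $k(t)$ if and only if (\ref{ineq}) holds and the Sylow $\ell$-subgroups have rank at most $4$ for $\ell\neq p$.
\end{theorem}

In particular we obtain two explicit answers.

\begin{cor}\label{explicit}
(i) Let $p$ be odd, and let $G$ be a finite abelian group with $p$-part $\Z/n_1\times\cdots\times\Z/n_r$, where $n_1\geq\cdots\geq n_r\geq1$ and $r\geq 2$. Then $G$ is admissible over $\Q_p(t)$ if and only if its $\ell$-rank is at most $4$ for all $\ell\neq p$ and
\[
n_3n_4\cdots n_r\leq n_1n_2.
\]

(ii) For every $p$ and every $p$-adic field $k$, the group $(\Z/p)^r$ is admissible over $k(t)$ if and only if $r\leq 2+\dim_{\F_p}k^\times/k^{\times p}$.
\end{cor}

For example, if $p$ is odd then $(\Z/p^n)^2\times(\Z/p)^{2n}$ is admissible over $\Q_p(t)$ for all $n$, while $(\Z/p)^5$ is not. Over the function field of any $p$-adic curve, every $p$-group is a direct factor of an admissible $p$-group, and yet only finitely many groups of a given exponent are admissible (Theorem \ref{finite}). We also show that no condition on the Sylow subgroups alone can characterize admissibility over $\Q_p(t)$ (Corollary \ref{nosylow}).

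We do not classify all admissible groups. For nonabelian $P$ there is a gap between (i) and (ii). The same is true for abelian $P$ of exponent greater than $p$ when $c_k(G)>m(G)$. Over $\Q_2(t)$, the only abelian $2$-groups left undecided have order $2m(G)^2$.

Our proofs rely on Lichtenbaum's duality theorem \cite{L} and on the period-index theorem of Saltman \cite{Sa2} and Parimala and Suresh \cite{PS}. The use of residues to find metacyclic subgroups goes back to \cite{Sch} and \cite{HHK}. The gluing argument is a variant of those in \cite{H} and \cite{HHK}. Computing the index at the Gauss valuation is a familiar device, see e.g. \cite{Br} and \cite{RS}.

The new ingredient is the way in which the Brauer class is split. To realize $M\times B$ we use a sum of two symbols, whose index is $|M||B|$. A totally ramified constant extension with group $B$ splits the second symbol at the Gauss valuation, whatever the structure of $B$ may be. This resembles Saltman's theorem \cite{Sa1} on cyclic $p$-algebras. By continuity the same extension splits that symbol outside finitely many small discs. The group $M$ is then used twice: it splits the second symbol on these discs, and the first symbol on two other discs.

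Section \ref{sec2} collects the facts on Brauer groups which we need. Section \ref{sec3} contains the upper bounds. In section \ref{sec4} we carry out the constructions on the projective line over a large field of constants. In section \ref{sec5} we glue them into a given curve and deduce the main results.

\section{Brauer groups of $p$-adic function fields}\label{sec2}

Our general reference is \cite{GS}. For a field $E$, a character $\chi\in H^1(E,\Q/\Z)$ and $f\in E^\times$, let $(\chi,f)\in\Br(E)$ be the class of the cyclic algebra. It is bilinear, and it vanishes if and only if $f$ is a norm from the cyclic extension $E(\chi)$. If $\mu_n\subset E$ we write $(g,f)_n=(\chi_g,f)$, where $\chi_g$ is the Kummer character of $g$. Roots of unity are chosen compatibly, so that $(g,f)_b=(n/b)(g,f)_n$ for $b\mid n$. By bilinearity,
\begin{equation}\label{half}
E(g^{1/n_1},f^{1/n_2}) \textrm{ splits } (g,f)_b \quad\textrm{if } b\mid n_1n_2 \textrm{ and } \mu_{n_1n_2}\subset E.
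\end{equation}

Let $K$ be a $p$-adic field with uniformizer $\pi$. Then $\Br(K)=\Q/\Z$, and restriction to a finite extension is multiplication by the degree. Every class is of the form $(\chi,\pi)$ with $\chi$ unramified of the same order. If $\chi$ is unramified and $f$ is a unit, then $(\chi,f)=0$.

Curves are smooth, projective and geometrically connected. For a closed point $x$ of a curve with function field $F$, let $F_x$ be the completion of $F$ at $x$. We say that an \'etale $F$-algebra $L$ \textit{splits $\alpha\in\Br(F)$ at $x$} if $\alpha$ vanishes in every field factor of $L\otimes_FF_x$.

\begin{theorem}\label{known}
Let $C$ be a curve over a $p$-adic field $k$, and $F=k(C)$.

(i) (Lichtenbaum \cite{L}) The pairing $(\gamma,x)\mapsto \mathrm{inv}_{k(x)}\gamma(x)$ induces an injection $\Br(C)\to\mathrm{Hom}(\Pic(C),\Q/\Z)$.

(ii) (Saltman \cite{Sa2}, Parimala and Suresh \cite{PS}) The index of every class in $\Br(F)$ divides the square of its order.

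(iii) (Reddy and Suresh \cite{RS}, section 3) Let $\ell\neq p$. An $\ell$-group $S$ which is admissible over $F$ has a normal series $S\supset S_1\supset S_2$ with $S/S_1$ and $S_2$ cyclic and $S_1/S_2$ metacyclic. In particular $S$ is generated by four elements.
\end{theorem}

\begin{cor}\label{local}
If $L$ splits $\alpha$ at every closed point of $C$, then every field factor of $L$ splits $\alpha$.
\end{cor}

\pf A field factor is the function field of a curve $Y$ over a $p$-adic field. The pull-back of $\alpha$ has no residues, hence lies in $\Br(Y)$, and its values at all closed points vanish. Apply Theorem \ref{known}(i). \epf

Let $K$ have residue field $\F_q$. Let $E_K$ be the completion of $K(t)$ for the Gauss norm $\|\cdot\|$. This is a complete discretely valued field with uniformizer $\pi$ and residue field $\F_q(t)$. The index over $E_K$ of a class in $\Br(K(t))$ will be called its \textit{Gauss index}.

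\begin{lemma}\label{index}
Let $\bar\chi$ be a character of $\F_q(t)$ of order $b$. Let $\bar\gamma\in\Br(\F_q(t))$ have a local invariant of order $n$ at a place which splits completely in $\F_q(t)(\bar\chi)$. Let $\chi$ and $\gamma$ be the unramified lifts to $E_K$. Then $nb$ divides the index of $\gamma+(\chi,\pi)$.
\end{lemma}

\pf The index formula for inertially split algebras (\cite{JW} Theorem 5.15) holds in any residue characteristic. It gives
\[
\ind(\gamma+(\chi,\pi))=b\cdot\ind\big(\bar\gamma\otimes\F_q(t)(\bar\chi)\big).
\]
The class on the right still has a local invariant of order $n$. \epf

Finally we fix some analytic notation. For $x\in\PP^1(\overline K)$, let $K(t)_x$ be the completion at the underlying closed point. We put $|\infty|=\infty$. Let
\[
d(x,z)=\frac{|x-z|}{\max(1,|x|)\max(1,|z|)},\qquad d(x,\infty)=\frac1{\max(1,|x|)}
\]
be the chordal metric, an ultrametric bounded by 1. Factoring into linear factors gives
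\begin{equation}\label{chord}
|\varphi(x)|=\|\varphi\|\prod_z d(x,z)^{\mathrm{ord}_z\varphi}\qquad (\varphi\in\overline K(t)^\times).
\end{equation}
Put $\varepsilon_n=|p^2n|$. In a complete valued extension of $\Q_p$, every element within $\varepsilon_n$ of 1 is an $n$th power. Hence, for $\varphi\in K(t)$,
\begin{equation}\label{power}
|\varphi(x)-1|\leq\varepsilon_n\quad\Longrightarrow\quad \varphi \textrm{ is an $n$th power in } K(t)_x.
\end{equation}

The local rings of a Berkovich curve are henselian, and a finite \'etale cover is determined near a point by its fibre (\cite{Be2} Theorems 2.1.5 and 3.4.1). Thus a finite \'etale cover is constant near a rational point. Likewise an Azumaya algebra with split fibre at a rational point is split near that point.

\section{Residues and upper bounds}\label{sec3}

Let $F=k(C)$, and let $L/F$ be a $G$-Galois maximal subfield of a central division algebra over $F$. Let $P$ be a Sylow $p$-subgroup of $G$, and let $\alpha$ be the $p$-primary part of the class of the algebra. Then $\ind(\alpha)=|P|$ and $L$ splits $\alpha$.

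\subsection{Orders of residues}

The following lemma is similar to \cite{HHK} Theorem 3.3. The residue fields at closed points have characteristic zero, so the residues of $\alpha$ there are defined.

\begin{lemma}\label{residue}
The class $m(G)\alpha$ lies in $\Br(C)$.
\end{lemma}

\pf Let $\chi\in H^1(k(x),\Q_p/\Z_p)$ be the residue of $\alpha$ at a closed point $x$. Choose a place $y$ of $L$ over $x$, with decomposition group $\Delta$ and inertia group $I$. Then $I$ is cyclic, say of order $e$. The residue of $\alpha_L=0$ at $y$ is the restriction of $e\chi$ to $k(y)$. So $e\chi$ is a character of $\Delta/I$. Let $f$ be its order. The order of $\chi$ divides $e_pf$, where $e_p$ is the $p$-part of $e$.

Let $S$ be a Sylow $p$-subgroup of $\Delta$. Then $S\cap I$ is cyclic of order $e_p$ and normal in $S$. There is $\tau\in S$ such that $(e\chi)(\tau)$ has order $f$. The group generated by $S\cap I$ and $\tau$ is metacyclic of order at least $e_pf$. Hence $m(G)\chi=0$. \epf

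\subsection{The rational function field}

\begin{theorem}\label{bound}
If $G$ is admissible over $k(t)$, then (\ref{ineq}) holds.
\end{theorem}

\pf Write $m=m(G)$ and $c=c_k(G)$. Choose $x\in\PP^1(k)$ at which $L$ and $\alpha$ are unramified, and put $\beta=\alpha(x)\in\Br(k)$. The residue field of $L$ at a place over $x$ splits $\beta$, and its Galois group over $k$ is a subgroup of $G$. Hence $c\beta=0$.

By Lemma \ref{residue}, $m(\alpha-\beta)$ lies in $\Br(\PP^1_k)=\Br(k)$. It vanishes at $x$, so it is zero. Let $k'/k$ be an extension of degree $\max(m,c)/m$. Then $m\beta_{k'}=0$, so $m$ kills $\alpha_{k'(t)}$. By Theorem \ref{known}(ii),
\[
|P|=\ind(\alpha)\leq[k':k]\cdot\ind(\alpha_{k'(t)})\leq [k':k]\,m^2=m\max(m,c).
\]
\epf

\subsection{Arbitrary curves}

\begin{theorem}\label{finite}
For every $e\geq1$, only finitely many groups of exponent dividing $e$ are admissible over $F$.
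\end{theorem}

\pf By the double centralizer theorem, a subgroup $S$ of $G$ is admissible over $L^S$. So for $\ell\neq p$ the Sylow $\ell$-subgroups have order at most $e^4$, by Theorem \ref{known}(iii). It remains to bound $|P|$. We have $m(G)\leq e^2$, so by Theorem \ref{known}(ii) it suffices to bound the order of $\gamma=m(G)\alpha\in\Br(C)$.

The group $\Pic(C)/p$ is finite by Mattuck's theorem \cite{M}. Fix closed points $x_1,\ldots,x_n$ which generate it. By Theorem \ref{known}(i), the order of $\gamma$ is the largest of the orders of the $\gamma(x_i)$.

Each $\gamma(x_i)$ is split by a residue field of $L$, which is a Galois extension of $k(x_i)$ whose group has exponent dividing $e$. Its maximal tame subextension $k_i$ has degree at most $e^2$. The Galois group over $k_i$ is a $p$-group with at most $[k_i:\Q_p]+2$ generators. By Zelmanov's solution of the restricted Burnside problem \cite{Z}, the order of a finite $p$-group is bounded in terms of its exponent and its number of generators. This bounds the order of $\gamma$. \epf

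\section{Crossed products on the projective line}\label{sec4}

\subsection{Pairs}

Let $K$ be a $p$-adic field. A \textit{$G$-pair} over $K$ consists of a $G$-Galois algebra $L$ over $K(t)$ and a class $\alpha\in\Br(K(t))$, both unramified at $\infty$, such that $L$ splits $\alpha$ at every closed point. Its \textit{fibre} is $(L(\infty),\alpha(\infty))$. The fibre is \textit{trivial} if $L(\infty)$ is split and $\alpha(\infty)=0$. The Gauss index of the pair is that of $\alpha$.

We write $K(t)[f_1^{1/n_1},\ldots,f_r^{1/n_r}]$ for the algebra $K(t)[X_1,\ldots,X_r]/(X_i^{n_i}-f_i)$. It is Galois with group $\prod\Z/n_i$ when $K$ contains the relevant roots of unity. The next lemma allows us to adjust its fibre.

\begin{lemma}\label{cut}
Let $f\in K(t)^\times$, $c\in K^\times$, $R\geq1$ and $\varepsilon>0$. There is $f^\sharp\in K(t)^\times$ with $f^\sharp(\infty)=c$ and $|(f^\sharp/f)(x)-1|\leq\varepsilon$ for $|x|\leq R$. In particular $\|f^\sharp/f-1\|\leq\varepsilon$.
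\end{lemma}

\pf Put $j=\mathrm{ord}_\infty f$. For small $\lambda\in K^\times$, let $c_0\in K^\times$ be the value of $f\cdot(1-\lambda t)^j$ at $\infty$. Then take
\[
f^\sharp=f\cdot(1-\lambda t)^j\,\frac{1-\lambda'cc_0^{-1}t}{1-\lambda't}
\]
with $\lambda'\in K^\times$ small. \epf

We first treat the tame primes. Apart from the adjustment at $\infty$, the construction is of the kind used in \cite{RS}.

\begin{prop}\label{tame}
Let $S$ be an abelian $\ell$-group of rank at most $4$, with $\ell\neq p$. Every $p$-adic field has a finite extension $K$ over which there is an $S$-pair with trivial fibre and Gauss index divisible by $|S|$.
\end{prop}

\pf Write $S=\prod_{i=1}^4\Z/n_i$, and put $n=n_1n_2$, $b=n_3n_4$ and $g=t/(t-1)$. Take $K\supset\mu_{nb}$ large enough that there are $a_1,a_2\in\mathcal O_K$ with $0,1,\bar a_1,\bar a_2$ distinct and $\bar g(\bar a_1)$ a $b$th power in $\F_q$. Put $f=(t-a_1)/(t-a_2)$. Choose $u\in K^\times$ such that $K(u^{1/n})/K$ is unramified of degree $n$, and let
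\[
\alpha=(u,f)_n+(g,\pi)_b.
\]
Its Gauss index is divisible by $nb$, by Lemma \ref{index} applied to the place $t=\bar a_1$.

Since $f(\infty)=g(\infty)=1$, there is $R\geq1$ such that $\alpha$ vanishes in $K(t)_x$ for $|x|>R$. Apply Lemma \ref{cut} to the constants $u$ and $\pi$, with this $R$, $c=1$ and $\varepsilon=\varepsilon_{nb}$. By (\ref{half}) and (\ref{power}), the algebra
\[
L=K(t)[(u^\sharp)^{1/n_1},f^{1/n_2},g^{1/n_3},(\pi^\sharp)^{1/n_4}]
\]
splits $\alpha$ at all $x$ with $|x|\leq R$. The fibre is trivial. \epf

\subsection{Covers with a totally ramified fibre}

\begin{lemma}\label{ramified}
Let $B$ be a finite $p$-group. Every $p$-adic field has a finite extension $K$ with the following property. There is a $B$-Galois algebra $N$ over $K(t)$, unramified at $0$ and $\infty$, such that $N(\infty)$ is split and $N(0)$ is a totally ramified field extension of $K$.
\end{lemma}

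\pf Let $\Phi$ be the Frattini subgroup of $B$, and $B/\Phi\cong(\Z/p)^s$. Choose integral elements $e_1,\ldots,e_s\in\overline{\Q}_p$ with distinct residues. By Riemann's existence theorem there is a connected $B$-cover of $\PP^1$ over $\overline{\Q}_p$ which is unramified outside $e_1,\ldots,e_s,\infty$. Its quotient by $\Phi$ is necessarily given by the roots $(t-e_i)^{1/p}$.

Let $K_1$ be a finite extension of the given field over which the cover, the action and these roots are defined. Enlarge $K_1$ so that the fibre over some unbranched point $t_1\in K_1$ is split.

Let $K/K_1$ be unramified of degree $s+1$, with residue field $\F_q$. Choose $x\in\mathcal O_K$ whose residue generates the residue extension. The elements $1/(\bar x-\bar e_i)$ are linearly independent over $\F_p$, since a relation would give $\bar x$ degree less than $s$.

Define a homomorphism $\theta:\mathcal O_K^\times\to\F_q$ by $w\equiv\omega(1+\theta(w)\pi) \bmod \pi^2$, where $\omega$ is the Teichm\"uller representative of $\bar w$. For $t_0=x+\pi\xi$ with $\xi\in\mathcal O_K$ we have
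\[
\theta(t_0-e_i)=\theta(x-e_i)+\frac{\bar\xi}{\bar x-\bar e_i}.
\]
Each nontrivial $\F_p$-linear combination of these expressions vanishes for exactly one $\bar\xi$. Since $q>p^s$, we can choose $\xi$ so that none of them vanishes.

If $\theta(w)\neq0$, then $(1+X)^p-w/\omega$ is an Eisenstein polynomial, so $K(w^{1/p})/K$ is ramified. Hence, for the fibre at $t_0$, every nontrivial character of $B/\Phi$ is nontrivial on the inertia group of $K$. The inertia group therefore maps onto $B/\Phi$, and so onto $B$. Finally, move $t_0$ to $0$ and $t_1$ to $\infty$. \epf

\subsection{The groups $M\times B$}

\begin{prop}\label{wild}
Let $M=\Z/n_1\times\Z/n_2$ and $B$ be $p$-groups with $|B|\leq|M|$. Every $p$-adic field has a finite extension $K$ over which there is an $(M\times B)$-pair with trivial fibre and Gauss index divisible by $|M||B|$.
\end{prop}

\pf Put $n=n_1n_2$, $b=|B|$ and $\varepsilon=\varepsilon_n$, so that $b\mid n$. Choose $K\supset\mu_n$ and $N$ as in Lemma \ref{ramified}, and put $K'=N(0)$.

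\medskip\noindent\textit{Step 1. A symbol which $K'$ splits outside small discs.}
The Witt vector $(t,0,\ldots,0)$ defines a cyclic extension of $\F_q(t)$ of degree $b$. It is totally ramified at $\infty$ and unramified elsewhere. Its unramified lift to $E_K$ has the form $E_K(g^{1/b})$. By density and Lemma \ref{cut} we may assume that $g\in K(t)$ and $g(\infty)=1$.

Let $\pi'$ be a uniformizer of $K'$. Since $K'/K$ is totally ramified of degree $b$, the element $\pi$ is the product of $\pi'^b$, a Teichm\"uller representative and a principal unit. The first two factors are $b$th powers. The third is a norm from any unramified extension of $E_{K'}$. So $\pi$ is a norm from $E_{K'}(g^{1/b})$ to $E_{K'}$.

By density there is $\delta\in K'(t)^\times$ with $\|\delta\|<\varepsilon$ such that $\pi(1+\delta)$ is a norm from $K'(t)(g^{1/b})$. Thus
\[
(g,\pi)_b=-(g,1+\delta)_b\quad\textrm{in }\Br(K'(t)).
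\]
Let $\Sigma\subset\PP^1(\overline K)$ be a finite set, stable under $\mathrm{Gal}(\overline K/K)$, which contains $\infty$, the zeros and poles of $g$, and the poles of $\delta$. For $\rho<1$ put
\[
W=\{x : d(x,z)\leq\rho\textrm{ for some }z\in\Sigma\}.
\]
By (\ref{chord}) we have $|\delta(x)|\leq\|\delta\|\rho^{-\nu}$ for $x\notin W$, where $\nu$ is the number of poles of $\delta$ with multiplicities. Fix $\rho$ so close to 1 that this bound is at most $\varepsilon$. By (\ref{power}),
\begin{equation}\label{const}
K'(t)\textrm{ splits }(g,\pi)_b\textrm{ at every }x\notin W.
\end{equation}

\medskip\noindent\textit{Step 2. The Brauer class.}
Everything so far remains valid after an unramified extension of $K$. We may therefore assume that there are $a_1,a_2\in\mathcal O_K$ at distance 1 from each other and from $\Sigma$. After a further unramified extension of degree $b$, the place $t=\bar a_1$ splits completely in the cyclic extension of Step 1.

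Put $f=(t-a_1)/(t-a_2)$. Choose $u\in K^\times$ such that $K(u^{1/n})/K$ is unramified of degree $n$, and let
\[
\alpha=(u,f)_n+(g,\pi)_b.
\]
By Lemma \ref{index} its Gauss index is divisible by $nb$. The set
\[
D=\{x: d(x,a_1)<1\textrm{ or }d(x,a_2)<1\}
\]
is disjoint from $W$. Outside $D$ the value $f(x)$ is a unit, so
\begin{equation}\label{support}
(u,f)_n\textrm{ vanishes in }K(t)_x\textrm{ for every }x\notin D.
\end{equation}
Since $f(\infty)=g(\infty)=1$, there is $R\geq1$ such that $\alpha$ vanishes in $K(t)_x$ for $|x|>R$.

\medskip\noindent\textit{Step 3. One $M$-cover for both symbols.}
Choose $\varphi\in K(t)$ with $\|\varphi\|=1$ and divisor
\[
2\sum_{z\in\Sigma}(z)-|\Sigma|\big((a_1)+(a_2)\big).
\]
By (\ref{chord}), $|\varphi|\leq\rho$ on $W$ and $|\varphi|\geq1$ on $D$. Choose $j$ with $\rho^j\leq|\pi|^2$ and put $\psi_0=\varphi^j/\pi$. Then $|\psi_0|\leq|\pi|$ on $W$ and $|\psi_0^{-1}|\leq|\pi|$ on $D$.

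Let $\eta$ be one of the functions $1$, $u/g$, $f/\pi$. Its divisor is supported on $\Sigma\cup\{a_1,a_2\}$. For large $i$, the function $\eta\psi_0^i$ has all its poles in $\{a_1,a_2\}$ and all its zeros in $\Sigma$. By (\ref{chord}) it is then bounded on $W$, and its inverse is bounded on $D$. So a sufficiently high power $\psi$ of $\psi_0$ satisfies
\[
|\eta\psi|\leq\varepsilon\textrm{ on }W,\qquad|\eta\psi|^{-1}\leq\varepsilon\textrm{ on }D
\]
for all three choices of $\eta$. Define
\[
f_1=\frac{g+u\psi}{1+\psi},\qquad f_2=\frac{\pi+f\psi}{1+\psi}.
\]
Then $f_1/g$ and $f_2/\pi$ are within $\varepsilon$ of 1 on $W$, while $f_1/u$ and $f_2/f$ are within $\varepsilon$ of 1 on $D$.

Apply Lemma \ref{cut} to $f_1$ and $f_2$, with $c=1$ and the above $R$ and $\varepsilon$. Put
\[
L_M=K(t)[(f_1^\sharp)^{1/n_1},(f_2^\sharp)^{1/n_2}].
\]
Let $|x|\leq R$. By (\ref{half}) and (\ref{power}), $L_M$ splits $(g,\pi)_b$ at $x$ if $x\in W$, and it splits $(u,f)_n$ at $x$ if $x\in D$.

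\medskip\noindent\textit{Step 4. Conclusion.}
The cover $N$ is constant near $0$. Let $L_B$ be its pull-back under $t\mapsto\lambda t$, where $\lambda\in K^\times$ is so small that
\[
L_B\otimes_{K(t)} K(t)_x\cong K'\otimes_KK(t)_x\quad\textrm{for }|x|\leq R.
\]
Put $L=L_M\otimes_{K(t)}L_B$. Its fibre at $\infty$ is split.

For $|x|>R$ the class $\alpha$ already vanishes in $K(t)_x$. Let $|x|\leq R$. The symbol $(u,f)_n$ is split by $L_M$ if $x\in D$, and vanishes otherwise by (\ref{support}). The symbol $(g,\pi)_b$ is split by $L_M$ if $x\in W$, and by $L_B$ otherwise by (\ref{const}). So $(L,\alpha)$ is the required pair. \epf

\subsection{Pairs with a nontrivial fibre}

If $|P|>m(G)^2$, the constant class $\beta$ in the proof of Theorem \ref{bound} cannot vanish. We therefore need pairs with a prescribed fibre.

\begin{prop}\label{elem}
Suppose that $G$ has Sylow $p$-subgroup $P\cong(\Z/p)^r$, and that $c_k(G)=p^s$ with $3\leq s\leq r\leq s+2$. Then there are a $G$-Galois $k$-algebra $\Lambda$, a class $\beta\in\Br(k)$ split by $\Lambda$, a finite extension $K/k$, and a $G$-pair over $K$ with fibre $(\Lambda\otimes_kK,\beta_K)$ and Gauss index divisible by $p^r$.
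\end{prop}

\pf Let $\Lambda_0/k$ be a Galois field extension with group $H\subset G$ and $|H|_p=p^s$. After conjugation, $H\cap P$ is a Sylow subgroup of $H$. Put $\Lambda=\mathrm{Ind}_H^G\Lambda_0$ and $n=p^{r-2}$. Let $\beta\in\Br(k)$ have order $n$. It is split by $\Lambda_0$, since $n\mid p^s$.

Let $K$ be an unramified extension of $\Lambda_0^{H\cap P}(\mu_p)$ of degree prime to $p$, so large that $[K:\Q_p]\geq r$ and its residue field $\F_q$ has $q>2$. Then $[K:k]$ is prime to $p$. Hence $\beta_K$ has order $n$, and $\Lambda_0K/K$ has group $H\cap P$. For a suitable basis of $P$, the algebra $\Lambda\otimes_kK$ is induced from the $P$-Galois Kummer algebra with generators
\[
(c_1,\ldots,c_s,1,\ldots,1),
\]
where $c_1,\ldots,c_s$ are independent in $K^\times/K^{\times p}$. Extend these to an independent family $c_1,\ldots,c_r$.

Let $K_1/K$ be unramified of degree $n$, and let $\chi_1$ be an unramified character of $K_1$ of order $p^2$. Choose $a_1,a_2\in\mathcal O_{K_1}$ whose residues have degree $n$ over $\F_q$ and are not conjugate. Put $\varphi=(t-a_1)/(t-a_2)$ and
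\[
\gamma=\Cor_{K_1(t)/K(t)}(\chi_1,\varphi),\qquad\alpha=\beta_K+\gamma.
\]
Then $\alpha(\infty)=\beta_K$.

Over $E_K$, the class $\gamma$ is the unramified lift of $\Cor(\bar\chi_1,\bar\varphi)$. The latter has a local invariant of order $p^2$ at the place defined by $\bar a_1$, and this place splits completely in $\F_{q^n}(t)$. Moreover $\beta_K=(\chi,\pi)$ with $K(\chi)=K_1$. By Lemma \ref{index}, the Gauss index of $\alpha$ is divisible by $np^2=p^r$.

Choose $h\in\mathcal O_K[t]$ such that $\bar h(\bar a_1)$ and $\bar h(\bar a_2)$ have nonzero trace from $\F_{q^n}$ to $\F_p$. Let $\zeta$ be a primitive $p$th root of unity, and put
\[
f_1=1+(\zeta-1)^ph,\qquad f_2=N_{K_1(t)/K(t)}\varphi.
\]
We claim that $K(t)[f_1^{1/p},f_2^{1/p}]$ splits $\gamma$ at every $x$.

If the reduction $\bar x$ is not conjugate to $\bar a_1$ or $\bar a_2$, then $\varphi$ takes unit values at all points over $x$, and $\gamma$ vanishes in $K(t)_x$. This covers all $x$ with $|x|>1$.

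Otherwise $K_1\subset K(x)$. Since $\chi_1$ is invariant under $\mathrm{Gal}(K_1/K)$, we have $\gamma=(\chi_1,f_2)$ over $K(t)_x$. After adjoining $f_2^{1/p}$ this becomes $(p\chi_1,f_2^{1/p})$. Write $f_1(x)^{1/p}=1+(\zeta-1)y$. Then $\bar y^p-\bar y=\bar h(\bar x)$, so $\bar y$ generates $\F_{q^{np}}$ over $\F_{q^n}$. Hence adjoining $f_1^{1/p}$ kills $p\chi_1$, which proves the claim.

For $i=1,2$ apply Lemma \ref{cut} to $f_i$, with $c=c_i$, radius $1$ and $\varepsilon=\varepsilon_p$. Choose $R\geq1$ such that $f_i^\sharp/c_i$ is within $\varepsilon_p$ of 1 for $|x|>R$. For $s<i\leq r$ apply Lemma \ref{cut} to the constant $c_i$, with $c=1$, radius $R$ and $\varepsilon=\varepsilon_p$. Let $L$ be the $P$-Galois Kummer algebra with generators
\[
(f_1^\sharp,f_2^\sharp,c_3,\ldots,c_s,c_{s+1}^\sharp,\ldots,c_r^\sharp).
\]

By the claim and the vanishing of $\gamma$ for $|x|>1$, the algebra $L$ splits $\gamma$ at every $x$. If $|x|\leq R$, each field factor of $L\otimes K(t)_x$ contains $K(c_3^{1/p},\ldots,c_r^{1/p})$, which has degree $n$. If $|x|>R$, it contains $K(c_1^{1/p},\ldots,c_s^{1/p})$, which has degree $p^s$. In both cases it splits $\beta_K$. So $(\mathrm{Ind}_P^GL,\alpha)$ is the required pair. \epf

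\section{Admissibility over $p$-adic curves}\label{sec5}

\subsection{Gluing}

The following is a variant of \cite{HHK} Lemma 4.2. Each pair is inserted near a closed point with a large residue field, so no roots of unity are required in $k$.

\begin{prop}\label{glue}
Let $C$ be a curve over $k$ and $F=k(C)$. Let $\Lambda$ be a $G$-Galois $k$-algebra, and let $\beta\in\Br(k)$ be split by $\Lambda$. Suppose that for each prime $\ell$ dividing $|G|$ we are given a finite extension $K_\ell/k$ with $C(K_\ell)\neq\emptyset$, and a $G$-pair $(L_\ell,\alpha_\ell)$ over $K_\ell$ with fibre $(\Lambda\otimes_kK_\ell,\beta_{K_\ell})$ and Gauss index divisible by $|G|_\ell$. Then $G$ is admissible over $F$.
\end{prop}

\pf Let $Y_\ell$ be the normalization of $\PP^1_{K_\ell}$ in $L_\ell$. Choose $R\geq1$ such that, for every $\ell$, two things hold over the analytic disc $|t|>R$: the $G$-cover $Y_\ell$ is isomorphic to the constant cover defined by $\Lambda$, and $\alpha_\ell-\beta$ is represented by a split Azumaya algebra.

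The set $C(K_\ell)$ is a nonempty $p$-adic manifold. The points defined over proper intermediate fields of $K_\ell/k$ form finitely many submanifolds of smaller dimension. So we can choose $Q_\ell\in C(K_\ell)$ whose images in $C$ are distinct closed points with residue fields $K_\ell$. The projection $C_{K_\ell}^{\rm an}\to C^{\rm an}$ is then a local isomorphism at $Q_\ell$.

By Riemann--Roch there is $t_\ell\in K_\ell(C)$ whose divisor of zeros is $\nu Q_\ell$, with $\nu$ prime to $|G|$. Put
\[
Z_\ell=\{|t_\ell|\leq R\}\subset U_\ell=\{|t_\ell|<2R\}\subset C^{\rm an}_{K_\ell}.
\]
Multiplying $t_\ell$ by a large constant makes $U_\ell$ an arbitrarily small neighbourhood of $Q_\ell$. We may thus identify the $U_\ell$ with pairwise disjoint open subsets of $C^{\rm an}$. Let $U_0$ be the complement in $C^{\rm an}$ of the compact sets $Z_\ell$.

The covers $t_\ell^*Y_\ell$ of $U_\ell$ glue to the constant cover of $U_0$ along $U_\ell\setminus Z_\ell$. We obtain a locally free sheaf of algebras on $C^{\rm an}$ with an action of $G$, which is a $G$-torsor outside finitely many closed points. By GAGA (\cite{Be1} section 3.4) it is algebraic. Its generic fibre is a $G$-Galois $F$-algebra $L$.

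Define
\[
\alpha=\beta+\sum_\ell\Cor_{K_\ell(C)/F}\;t_\ell^*(\alpha_\ell-\beta)\in\Br(F).
\]
A point $y\in C^{\rm an}$ is either a closed point of $C$ or an absolute value on $F$. In both cases let $F_y$ be the corresponding completion. Over $F_y$, the $\ell$th corestriction is the sum of the local corestrictions at the points $y'$ of $C^{\rm an}_{K_\ell}$ above $y$. By the choice of $R$, only points $y'\in Z_\ell$ contribute. There is at most one such $y'$, and its completion equals $F_y$. Hence over $F_y$ we have
\[
\alpha=\beta\quad(y\in U_0),\qquad\alpha=t_\ell^*\alpha_\ell\quad(y\in U_\ell).
\]
It follows that $L$ splits $\alpha$ at every closed point. By Corollary \ref{local}, a field factor $L_0$ of $L$ splits $\alpha$.

The points $y$ which $t_\ell$ maps to the Gauss point lie in $Z_\ell$, and the degrees $[F_y:E_{K_\ell}]$ add up to $\nu$. One of these degrees is prime to $\ell$. At that point the index of $\alpha$ is divisible by $|G|_\ell$. Therefore $|G|$ divides $\ind(\alpha)$, which divides $[L_0:F]\leq|G|$.

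So $L=L_0$ is a field and $\ind(\alpha)=[L:F]$. Since $L$ splits $\alpha$, it is a maximal subfield of the division algebra in the class $\alpha$. \epf

\subsection{Existence and classification}

\begin{theorem}\label{exist}
Suppose that the Sylow $\ell$-subgroups of $G$ are abelian of rank at most $4$ for $\ell\neq p$, and that a Sylow $p$-subgroup is $M\times B$ with $M$ abelian of rank at most $2$ and $|B|\leq|M|$. Then $G$ is admissible over $k(C)$ for every curve $C$ over $k$.
\end{theorem}

\pf Start with a finite extension of $k$ over which $C$ has a point. Propositions \ref{tame} and \ref{wild} give a pair with trivial fibre for each Sylow subgroup, over a further finite extension. Induce the Galois algebras to $G$. Then apply Proposition \ref{glue} with $\Lambda$ split and $\beta=0$. \epf

\begin{theorem}\label{class}
Suppose that all Sylow subgroups of $G$ are abelian, and that either $c_k(G)\leq m(G)$ or a Sylow $p$-subgroup $P$ has exponent $p$. Then $G$ is admissible over $k(t)$ if and only if (\ref{ineq}) holds and the Sylow $\ell$-subgroups have rank at most $4$ for $\ell\neq p$.
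\end{theorem}

\pf The inequality is necessary by Theorem \ref{bound}. A Sylow subgroup of an admissible group is admissible over its fixed field, so the rank condition is necessary by Theorem \ref{known}(iii).

Conversely, assume both conditions. Write $P=M\times B$, where $M$ is the product of the two largest cyclic factors. Then $m(G)=|M|$. If $c_k(G)\leq m(G)$, then (\ref{ineq}) says that $|B|\leq|M|$, and Theorem \ref{exist} applies.

Otherwise $P\cong(\Z/p)^r$, $m(G)=p^2$ and $c_k(G)=p^s$ with $3\leq s\leq r$. Then (\ref{ineq}) says that $r\leq s+2$. Proposition \ref{elem} gives $\Lambda$, $\beta$ and a pair for the prime $p$. For $\ell\neq p$, induce to $G$ the pair of Proposition \ref{tame}, taken over a field $K_\ell$ which splits $\Lambda$ and hence $\beta$. Now apply Proposition \ref{glue} with $C=\PP^1$. \epf

\noindent\textit{Proof of Corollary \ref{explicit}.} By local class field theory, an abelian Galois group over $k$ is a quotient of $k^\times$.

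In (i), the pro-$p$ completion of $\Q_p^\times$ is $\Z_p^2$. Hence $c_{\Q_p}(G)\leq m(G)=n_1n_2$, and (\ref{ineq}) reads $n_1\cdots n_r\leq(n_1n_2)^2$.

In (ii), put $d=\dim_{\F_p}k^\times/k^{\times p}\geq2$. Then $m(G)=p^{\min(r,2)}$ and $c_k(G)=p^{\min(r,d)}$. So (\ref{ineq}) is equivalent to $r\leq d+2$. In both cases Theorem \ref{class} applies. \epf

\subsection{Two consequences}

\begin{cor}
Let $F$ be the function field of a curve over a $p$-adic field. Every finite $p$-group is a direct factor of an $F$-admissible $p$-group. Admissibility over $F$ does not pass to direct factors.
\end{cor}

\pf The group $\Z/|B|\times B$ is admissible by Theorem \ref{exist}. By Theorem \ref{finite}, $B=(\Z/p)^r$ is not admissible for large $r$. \epf

\begin{cor}\label{nosylow}
Let $n\geq6$ be prime to $p$. The groups $\Z/p\wr\Z/n$ and $(\Z/p)^n\times\Z/n$ have isomorphic Sylow subgroups. The first is admissible over $\Q_p(t)$ and the second is not.
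\end{cor}

\pf Let $K/\Q_p$ be unramified of degree $n$. The quotient of $K^\times$ by $p^{\Z}$, the Teichm\"uller representatives and $1+p^2\mathcal O_K$ is $\F_{p^n}$. By the normal basis theorem this is the regular representation of $\mathrm{Gal}(K/\Q_p)$ over $\F_p$. The corresponding class field is Galois over $\Q_p$, and its group is $\Z/p\wr\Z/n$ because $p\nmid n$.

Every finite extension of $\Q_p$ is a maximal subfield of a central division algebra over $\Q_p$. This algebra remains a division algebra over $\Q_p(t)$, so the first group is admissible.

For the second group, $m(G)=p^2$ and $c_{\Q_p}(G)\leq p^3$. So (\ref{ineq}) fails. \epf

\end{document}
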